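\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\K}{{\bf K}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Multiple Points and a Double Cover of a Cubic]{Multiple Points in ${\bf P}^2$ and a Double Cover of a Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Petrakiev (\cite{P1}) bounds the dimension of a linear system of plane curves with general multiple points by the dimension of the system that remains when ten or more of the points move to a cubic and several copies of the cubic are removed. We give a short elementary proof of the full theorem. It comes down to counting the zeros of a norm $\alpha^2-h\beta^2$ on the cubic, and it is valid in every characteristic other than $2$.
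\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $d,m_1,\dots,m_n$ be positive integers. On the blow-up of ${\bf P}^2$ at $n$ general points, with line class $H$ and exceptional divisors $E_i$, consider
$$\mc{L}=\mc{O}\Big(dH-\sum_{i=1}^n m_iE_i\Big),\qquad
\chi(\mc{L})=1+\frac{d(d+3)}2-\sum_{i=1}^n\frac{m_i(m_i+1)}2 .$$
The sections of $\mc{L}$ are the equations of plane curves of degree $d$ with multiplicity at least $m_i$ at the $i$-th point. The Harbourne--Hirschowitz conjecture predicts $h^0(\mc{L})$, and the difficulty lies in bounding this number from above.

Building on the degenerations of Ciliberto and Miranda (\cite{CM1}, \cite{CM2}), Petrakiev \cite{P1} found such a bound. Move $k\geq 10$ of the points to a smooth cubic $C$, and subtract $\mu C$ from the system. His theorem says that if this does not lower $\chi$, then it does not lower $h^0$. The proof builds a threefold by blow-ups and flips, analyzes an elliptic ruled surface in the special fiber using the classification of such surfaces, and glues sections across the two components of that fiber. In \cite[Sections 2--4]{P2}, Petrakiev gives a more direct argument for equal multiplicities, based on the semistability of a conormal bundle and of its symmetric powers. It yields a non-strict inequality for the multiplicity of $C$ in a limit curve. This does not reach the case in which $\chi$ is unchanged, which is the case used in the applications in \cite{P1}.

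The proof given here works directly with polynomials. It needs no birational modification of a threefold, no theory of ruled surfaces and no semistability. Beyond linear algebra, it uses only basic facts about divisors on an elliptic curve.

In Section \ref{sec_basic} we take leading terms along $C$, which reduces the theorem to a vanishing statement for polynomials in one variable $w$ whose coefficients are functions on $C$. In Section \ref{sec_main} we prove that statement, and with it the theorem (Theorem \ref{thm_main}). We place all $k$ points on one curve $w^2=h$, nine of them at its nodes, and substitute $w=\pm\sqrt h$. Section \ref{sec_appl} recovers the applications.

\begin{remark}
The reduction in Section \ref{sec_basic} is not new. It is the deformation to the normal cone written in coordinates, and a geometric version is in \cite[Section 5]{P2}. The same reduction is part of OpenAI's proof of Nagata's conjecture \cite{O}; see the accounts in \cite{E}, \cite[Prop.~4.1]{T} and, in elementary form, \cite[Prop.~4.1]{M}. The proof in \cite{O} also keeps nine of the points on a cubic. We do not use Nagata's inequality or any other result of these papers.
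\end{remark}

\begin{remark}
What is new is the proof of Lemma \ref{lemma_norm}. The curve $w^2=h$ is an explicit counterpart of the bisection $Y\equiv 2C_0-f$ that Petrakiev uses in one case of his analysis. The link between such bisections and points of order two is well known (see \cite{GP}), and the nine points are chosen as in the classical construction of a Halphen pencil of sextics. Points are also specialized to a multisection of a ruled surface in \cite{P2}, as part of a second semistability argument.
\end{remark}

\subsubsection*{Notation and Conventions}
The base field $\K$ is algebraically closed, of characteristic different from $2$. Fix a smooth cubic $C\subset{\bf P}^2$, with affine part $C^\circ=\{f(x,y)=0\}$. We also write $H$ for the divisor cut on $C$ by the line at infinity, and we view $R_e=H^0(\mc{O}_C(eH))$ as a space of regular functions on $C^\circ$. Let $T=C^\circ\times{\bf A}^1$, with coordinate $w$ on the second factor, and let
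$$V(d,j)=R_d\oplus R_{d-3}\,w\oplus\dots\oplus R_{d-3j}\,w^j .$$
This is a finite-dimensional space of functions on the smooth surface $T$.

We will use the following fact twice.

\smallskip
\noindent$(*)$ {\it If $B$ is a divisor on $C$ and $a_1,\dots,a_l$ are integers with $0<\deg B\leq\sum a_i$, then $H^0(\mc{O}_C(B-\sum a_iP_i))=0$ for general points $P_1,\dots,P_l\in C$.}

\smallskip
\noindent Indeed, a nonzero section forces $\sum a_iP_i\sim B$, which is a closed condition. Some $a_i$ is nonzero. With the other points fixed, the condition holds for only finitely many $P_i$, because $\operatorname{Pic}(C)$ has finite $a_i$-torsion.

\section{Basic construction}\label{sec_basic}

Let $P_1,\dots,P_n$ be distinct points of the affine plane, of which exactly the first $k$ lie on $C$. Let ${\bf P}'$ be the blow-up of ${\bf P}^2$ at these points. For a positive integer $\mu$, put
$$\mc{L}'(\mu)=\mc{O}_{{\bf P}'}\Big((d-3\mu)H-\sum_{i\leq k}(m_i-\mu)E_i-\sum_{i>k}m_iE_i\Big).$$

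\begin{lemma}\label{lemma_limit}
Suppose that there are $w_1,\dots,w_k\in\K$ such that no nonzero element of $V(d,\mu-1)$ has multiplicity at least $m_i$ at $(P_i,w_i)\in T$ for all $i\leq k$. Then $h^0(\mc{L}'(\mu))\geq h^0(\mc{L})$.
\end{lemma}

\begin{proof}
{\it Step 1.} We move the points off $C$. For each $i\leq k$, choose a function $u$ such that $(u,f)$ are formal coordinates at $P_i$, and let $P_i(t)$ be the $\K[[t]]$-point given by $u=0$, $f=w_it$. For $i>k$, let $P_i(t)=P_i$.

Let $M$ be the $\K[[t]]$-module of polynomials $F\in\K[[t]][x,y]$ of degree at most $d$ whose Taylor coefficients of order less than $m_i$ vanish at $P_i(t)$, for all $i$. The rank of these linear equations is at most their rank at general points, so $M$ has rank at least $h^0(\mc{L})$. Since $tF\in M$ implies $F\in M$, the space $M_0=\{F|_{t=0}:F\in M\}$ is isomorphic to $M/tM$. Hence $\dim M_0\geq h^0(\mc{L})$.

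\smallskip
{\it Step 2.} We show that $f^\mu$ divides every element of $M_0$. Take $F\in M$ with $F|_{t=0}\neq0$. Expand $F$ in powers of $t$, and extract the largest power of $f$ from each nonzero coefficient:
$$F=\sum_b g_b\,f^{a_b}\,t^b,\qquad f\nmid g_b,\quad \deg g_b\leq d-3a_b .$$
Let $j=\min_b\,(a_b+b)$, and put
$$\sigma=\sum_{a_b+b=j}(g_b|_C)\,w^{a_b}\in V(d,j).$$
The exponents $a_b$ in this sum are distinct, so $\sigma\neq0$.

For $i\leq k$, the expansion of $F$ at $P_i$ lies in the ideal $(u,f-w_it)^{m_i}$ of $\K[[u,f,t]]$. Give $u$ degree $0$, and give $f$ and $t$ degree $1$. The ideal has homogeneous generators, so the part of $F$ of degree $j$ lies in the ideal that they generate in $\K[[u]][f,t]$. This part is $\sum_{a_b+b=j}(g_b|_C)f^{a_b}t^b$. Substituting $f=w$ and $t=1$, we get $\sigma\in(u,w-w_i)^{m_i}$. The hypothesis now forces $j\geq\mu$, and so $a_0\geq j\geq\mu$.

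\smallskip
{\it Step 3.} Division by $f^\mu$ lowers the degree by $3\mu$. It lowers the multiplicity at $P_i$ by $\mu$ for $i\leq k$, and preserves it for $i>k$. It therefore embeds $M_0$ in $H^0(\mc{L}'(\mu))$.
\end{proof}

\section{Main Result}\label{sec_main}

Here is the main theorem of \cite{P1}, where our $\mc{L}$ and $\mc{L}'(\mu)$ are called $\mc{L}|_{X_t}$ and $\mc{L}(\mu)|_{{\bf P}'}$.

\begin{theorem}[Petrakiev]\label{thm_main}
Let $n\geq k\geq10$, and let ${\bf P}'$ be the blow-up of ${\bf P}^2$ at $k$ general points of $C$ and $n-k$ general points of the plane. If $\mu$ is a positive integer with $\chi(\mc{L}'(\mu))\geq\chi(\mc{L})$, then $h^0(\mc{L}'(\mu))\geq h^0(\mc{L})$.
\end{theorem}

By Riemann--Roch,
$$\chi(\mc{L}'(\mu))-\chi(\mc{L})=\frac\mu2\Big(2\sum_{i=1}^km_i-6d-(k-9)(\mu-1)\Big).$$
So, with $j=\mu-1$, the hypothesis of the theorem reads
\begin{equation}\label{eq_hyp}
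6d-\sum_{i=1}^9 2m_i\ \leq\ \sum_{i=10}^k(2m_i-j).
\end{equation}

\begin{lemma}\label{lemma_norm}
Let $j\geq0$ satisfy \eqref{eq_hyp}, and assume that $3d>m_1+\dots+m_9$. Then, for general points $Q_1,\dots,Q_k\in T$, no nonzero element of $V(d,j)$ has multiplicity at least $m_i$ at $Q_i$ for all $i$.
\end{lemma}

\begin{proof}
The conclusion says that a matrix of Taylor coefficients has trivial kernel. This is an open condition on $T^k$, so it is enough to verify it for one choice of the points $Q_i=(P_i,w_i)$.

Let $\eta\in\operatorname{Pic}(C)$ have order two. The class $3H+\eta$ is very ample of degree $9$, so it contains a sum $P_1+\dots+P_9$ of distinct points of $C^\circ$. There is then a function $h\in R_6$ with divisor $2(P_1+\dots+P_9)-6H$. It is not a square in $\K(C)$, since $\eta\neq0$. The left side of \eqref{eq_hyp} is positive, so by $(*)$ we can choose further distinct points $P_{10},\dots,P_k\in C^\circ$ with
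\begin{equation}\label{eq_van}
H^0\Big(\mc{O}_C\Big(2dH-\sum_{i=1}^92m_iP_i-\sum_{i=10}^k(2m_i-j)P_i\Big)\Big)=0 .
\end{equation}
For every $i\leq k$, let $w_i$ be a square root of $h(P_i)$.

Suppose that $0\neq\sigma\in V(d,j)$ has multiplicity at least $m_i$ at each $Q_i$. Write $\sigma=(w^2-h)^r\tau$ with $r$ maximal. As $h\in R_6$, long division in $w$ shows that $\tau\in V(d-6r,\,j-2r)$, and that the remainder of $\tau$ modulo $w^2-h$ is a nonzero element $\alpha+\beta w$ of $V(d-6r,1)$. Put
$$N=h^{2r}(\alpha^2-h\beta^2)\in R_{2d}.$$
Since $h$ is not a square, $N\neq0$. We count its zeros.

Let $u$ be a local parameter of $C$ at $P_i$. The order of $h$ at $P_i$ is $2$ or $0$, so $h=s^2$ for some $s\in\K[[u]]$ with $s(0)=w_i$. Viewing $\tau$ as a polynomial in $w$ over $\K[[u]]$, we have
$$\sigma=(w-s)^r(w+s)^r\,\tau,\qquad N=h^{2r}\,\tau(s)\,\tau(-s).$$

If $i\leq9$, then both branches $w=\pm s$ pass through $Q_i$. So $\tau$ has multiplicity at least $m_i-2r$ there, and both $\tau(s)$ and $\tau(-s)$ vanish to at least that order. Hence
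$$\ord_{P_i}N\geq4r+2(m_i-2r)=2m_i .$$

If $i\geq10$, then only the branch $w=s$ passes through $Q_i$. So $\tau$ has multiplicity at least $m_i-r$ there, and $\ord\tau(s)\geq m_i-r$. In the expansion $\tau=\sum_{a\leq j-2r}c_a(u)(w-w_i)^a$, every coefficient satisfies $\ord c_a\geq m_i-r-a\geq m_i+r-j$. Therefore $\ord\tau(-s)\geq m_i+r-j$, and
$$\ord_{P_i}N\geq(m_i-r)+(m_i+r-j)=2m_i-j .$$

Thus $N$ is a nonzero element of the space in \eqref{eq_van}, a contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
Suppose first that $3d>m_1+\dots+m_9$. The conclusion of Lemma \ref{lemma_norm}, with $j=\mu-1$, holds on a dense open subset of $T^k$, whose projection to $C^k$ is dense and open. So general points $P_1,\dots,P_k\in C$ satisfy the hypothesis of Lemma \ref{lemma_limit}, and the theorem follows.

If $3d\leq m_1+\dots+m_9$, then $h^0(\mc{L})=0$ by a classical argument. By semicontinuity, we may check this with $P_1,\dots,P_9$ general on $C$ and $P_{10}\notin C$. Write a curve of the system as $rC+D$, with $C\not\subset D$. Since $P_{10}\in D$, we have $d-3r>0$. The equation of $D$ restricts to a nonzero section of $\mc{O}_C((d-3r)H-\sum_{i\leq9}(m_i-r)P_i)$. This is ruled out by $(*)$ for each of the finitely many possible values of $r$.
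\end{proof}

\section{Applications}\label{sec_appl}

The consequences below are drawn in \cite{P1} in characteristic $0$. By the proof above, they hold in every characteristic other than $2$. We take $k=n\geq10$ and $m_1=\dots=m_n=m$.

\begin{cor}\label{cor_exp}
Suppose that $(n-9)(\mu-1)=2nm-6d$ for a positive integer $\mu$. If $h^0(\mc{L}'(\mu))=\max\{\chi(\mc{L}'(\mu)),0\}$, then $h^0(\mc{L})=\max\{\chi(\mc{L}),0\}$.
\end{cor}

\begin{proof}
The two Euler characteristics are equal, so Theorem \ref{thm_main} gives $h^0(\mc{L})\leq\max\{\chi(\mc{L}),0\}$. Counting linear conditions gives the opposite inequality.
\end{proof}

\begin{example}
Corollary \ref{cor_exp} applies to the following systems, where $E=\sum E_i$.
$$
\begin{array}{c|c|c|c}
(d,n,m)&\mu&\mc{L}'(\mu)&h^0(\mc{L})\\ \hline
(13,10,4)&3&4H-E&5\\
(28,12,8)&9&H+E&3\\
(38,10,12)&13&-H+E&0\\
(57,10,18)&19&E&1
\end{array}
$$
In the first row, restriction to $C$ gives $h^0(\mc{L}'(3))\leq 3+2=\chi(\mc{L}'(3))$. In the other rows, the points impose no conditions on $\mc{L}'(\mu)$. The emptiness of the third system is not covered by Nagata's inequality, since $38>12\sqrt{10}$.
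\end{example}

\end{document}
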